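\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\apmd}{\operatorname{ap}\operatorname{md}}

\begin{document}

\title[Plateau's problem in metric spaces]{A short solution of Plateau's problem in proper metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lytchak and Wenger that a Jordan curve in a proper metric space which bounds a Sobolev disc also bounds a $\sqrt2$-quasi-conformal disc of least area. The proof covers the Hausdorff area and every other quasi-convex area. An explicit deformation of the disc takes the place of the Riemann mapping theorem and of boundary regularity for conformal maps. No theory of metric space valued Sobolev maps is assumed: we use only real analysis, real-valued Sobolev functions, and Minkowski's inequality in the plane.
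\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction}
Plateau's problem is to span a given Jordan curve by a disc of least area. It was solved by Douglas \cite{Dou31} and Rad\'o \cite{Rad30} in Euclidean space, by Morrey \cite{Mor48} in Riemannian manifolds, and by Lytchak and Wenger \cite{LW17a} in all proper metric spaces. The aim of this note is a simpler proof of the last result.

The proof in \cite{LW17a} draws on several substantial theories. Compactness and traces come from the work of Korevaar--Schoen \cite{KS93}, and metric differentiability from Kirchheim's theorem \cite{Kir94} and maximal function estimates. Lower semi-continuity of area is reduced to theorems of Acerbi--Fusco \cite{AF84} and Burago--Ivanov \cite{BI12}. Quasi-conformality uses the Riemann mapping theorem, smoothness of the Riemann map up to the boundary, and John's theorem on ellipses.

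Later work offers variants of some steps. A penalized minimization scheme is sketched in \cite{LW17b}, where quasi-conformality again rests on the Riemann mapping theorem. Fitzi--Wenger \cite{FW20} obtain quasi-conformality by solving a Beltrami equation and then applying a Riemann map. Guo--Wenger \cite{GW20} extend the theorem to many non-proper spaces. Recently, Lytchak--Stadler \cite{LS26} found an approach without Sobolev maps, for Lipschitz curves in spaces with an upper curvature bound.

The proof below assumes none of the results listed in the last two paragraphs.

\subsection{Precise statements of main results}\label{sec:statements}
Let $D\subset\R^2=\C$ be the open unit disc and $(X,d)$ a complete metric space. Following \cite{Res97}, a measurable, essentially separably valued map $u\colon D\to X$ lies in $W^{1,2}(D,X)$ if the functions $d(x,u(\cdot))$, $x\in X$, lie in $W^{1,2}(D)$ and their gradients have a common majorant in $L^2(D)$. At almost every $z\in D$ such a map has an approximate metric derivative $\apmd u_z$. This is the seminorm $s$ on $\R^2$ for which
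$$\operatorname*{ap\,lim}_{z'\to z}\frac{d(u(z'),u(z))-s(z'-z)}{|z'-z|}=0;$$
its existence is reproved in Proposition~\ref{prop:md}. The map $u$ is \emph{$Q$-quasi-conformal} if $\max_{S^1}\apmd u_z\le Q\min_{S^1}\apmd u_z$ almost everywhere. Its energy and area are
$$E(u)=\int_D\max_{S^1}\,(\apmd u_z)^2\,dz,\qquad \Area(u)=\int_D\J(\apmd u_z)\,dz .$$
For the \emph{Hausdorff area}, $\J(s)$ is the Hausdorff $2$-measure of the unit square in $(\R^2,s)$. Equivalently, $\J(s)$ is $\pi$ divided by the Lebesgue measure of $\{s\le1\}$ if $s$ is a norm, and $\J(s)=0$ otherwise.

A weakly monotone parametrization of a Jordan curve $\Gamma\subset X$ is a uniform limit of homeomorphisms $S^1\to\Gamma$. Let $\Lambda(\Gamma,X)$ be the set of those $u\in W^{1,2}(D,X)$ whose trace agrees almost everywhere with such a parametrization. We prove \cite[Theorem 1.1]{LW17a}:

\begin{thm}\label{thm:main}
Let $\Gamma$ be a Jordan curve in a proper metric space $X$. If $\Lambda(\Gamma,X)$ is not empty, then the Hausdorff area attains its infimum over $\Lambda(\Gamma,X)$ at a $\sqrt2$-quasi-conformal map.
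\end{thm}

We also prove its general form \cite[Theorem 7.1]{LW17a}. A \emph{Jacobian} is a non-negative function $\J$ on the seminorms on $\R^2$ such that
\begin{equation}\label{eq:jac}
\J(s)\le\J(s')\ \text{ if } s\le s',\qquad \J(s\circ T)=|\det T|\,\J(s),\qquad \J(|\cdot|)=1,
\end{equation}
where $T$ is any linear self-map of $\R^2$. Every definition of volume in the sense of convex geometry yields a Jacobian, see \cite[Section 2.3]{LW17b}. A Jacobian is \emph{quasi-convex} if $\Area(L|_D)\le\Area(\Phi)$ whenever $L$ is a linear map from $\R^2$ to a finite dimensional normed space and $\Phi$ is a smooth immersion of $\overline D$ into this space with $\Phi=L$ on $S^1$.

\begin{thm}\label{thm:general}
Theorem~\ref{thm:main} holds for the area defined by any quasi-convex Jacobian.
\end{thm}

Along the way we obtain \cite[Theorem 1.2]{LW17a}:

\begin{thm}\label{thm:qc}
Let $X$ be complete. A map $u\in W^{1,2}(D,X)$ whose energy cannot be lowered by precomposing with a biLipschitz homeomorphism of $D$ is $\sqrt2$-quasi-conformal.
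\end{thm}

The regularity theory of \cite{LW17a}, which needs an isoperimetric inequality, is a separate matter and is not treated here.

\subsection{Outlines of proofs}
We keep the plan of \cite{LW17a}, which is to minimize the energy under an upper bound on the area. The simplifications lie in the three inputs to this plan.

The main one concerns Theorem~\ref{thm:qc}. Lytchak and Wenger deform the plane by a map $z+w(z)$ which is affine on a small ball $B(z_0,r)$ and equals $z+ar^2/(z-z_0)$ outside. This moves the unit circle, and they restore it by a Riemann map. We observe that a division restores it exactly:
\begin{equation}\label{eq:psi}
\psi(z)=\frac{z+w(z)}{1+\bar a r^2z^2/(1-\bar z_0z)}.
\end{equation}
To first order and outside the ball, this is the classical interior variation of the disc going back to Schiffer \cite{Sch43}. We know of no earlier use of \eqref{eq:psi} in the present problem. The constant $\sqrt2$ then comes out of a short computation, which is an infinitesimal form of the usual proof of John's theorem.

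Secondly, we work throughout with the distance functions from a dense sequence of points, in the spirit of \cite{Amb90} and \cite{Res97}. The formula for $\apmd u$ in these coordinates is known, see \cite{AK00} and \cite[Section 4]{LW17a}, as is the existence of $\apmd u$, see \cite{Kar07}. We derive both directly from the Lebesgue differentiation theorem. Compactness then reduces to Rellich's theorem for real functions. At the boundary we return to the argument of Douglas \cite{Dou31}, in which Helly's selection theorem replaces equi-continuity.

Thirdly, lower semi-continuity needs only one cut-off, by the blow-up method of Fonseca--M\"uller \cite{FM92}. For the Hausdorff area we use the calibration of Burago--Ivanov \cite{BI12}. One application of Minkowski's inequality verifies it; this condenses their argument, compare also \cite{Ber14}.

\subsection{Structure and content of the paper}
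Section~\ref{sec:prelim} lists the tools and treats the area in $\ell^\infty_N$. Section~\ref{sec:sobolev} introduces the coordinates, and Section~\ref{sec:lsc} proves lower semi-continuity. Theorem~\ref{thm:qc} is proved in Section~\ref{sec:qc}, and Theorems~\ref{thm:main} and~\ref{thm:general} in Section~\ref{sec:existence}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $|A|$ for the Lebesgue measure of $A\subset\R^2$, and $|\xi|$ for the Euclidean norm of a vector or linear form. The determinant of two linear forms is $\xi\wedge\xi'$. The space $\R^N$ of values always carries the maximum norm $\|\cdot\|$. Thus a linear map $M=(M_1,\dots,M_N)\colon\R^2\to\R^N$ has operator norm $\|M\|=\max_j|M_j|$.

\subsection{Real-valued Sobolev functions}
We use the standard facts about $W^{1,2}(D)$, see \cite{EG92}. These are Rellich's theorem, the density of $C^\infty(\overline D)$, the chain rule for biLipschitz changes of variables, the boundedness of the trace operator into $L^2(S^1)$ and its description by radial limits, and the inequality $\|f\|_{L^2}\le C(\|df\|_{L^2}+\|\tr f\|_{L^2})$. In addition, every $f\in W^{1,2}(D)$ has the following three properties.

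For almost every $z_0\in D$ we have, by \cite[Section 6.1.2]{EG92},
\begin{equation}\label{eq:L2diff}
\int_{B(z_0,r)}|f(z)-f(z_0)-df_{z_0}(z-z_0)|^2\,dz=o(r^4)\qquad\text{as } r\to0.
\end{equation}

For almost every pair $(z_0,z)\in D\times D$,
\begin{equation}\label{eq:segment}
f(z)-f(z_0)=\int_0^1df_{z_0+t(z-z_0)}(z-z_0)\,dt .
\end{equation}
Indeed, this is true for smooth $f$, and both sides are bounded operators from $W^{1,2}(D)$ to $L^1(D\times D)$.

Finally, let $p\in S^1$ and let $p^\pm_\rho$ be the two points of $S^1$ at distance $\rho$ from $p$. Then
\begin{equation}\label{eq:CL}
\int_0^1|\tr f(p_\rho^+)-\tr f(p_\rho^-)|^2\,\frac{d\rho}{\rho}\le\pi\int_D|df|^2 .
\end{equation}
For smooth $f$ this is the Cauchy--Schwarz inequality on the arcs $D\cap\partial B(p,\rho)$, whose length is at most $\pi\rho$. The general case follows by density and Fatou's lemma.

\subsection{Minkowski's inequality}
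Let $Z\subset\R^2$ be a convex polygon with side lengths $\lambda_m$ and outer unit normals $n_m$, and let $K$ be a convex body. Minkowski's inequality \cite[Theorem 7.2.1]{Sch14} states that
$$2\sqrt{|Z|\,|K|}\le\sum_m\lambda_m\max_K\,\langle n_m,\cdot\rangle .$$
Given linear forms $\xi_1,\dots,\xi_N$, let $Z(\xi)$ be the Minkowski sum of $N$ segments centered at $0$, the $j$-th of which has length $|\xi_j|$ and lies in $\ker\xi_j$. The area of $Z(\xi)$ is $\sum_{j<l}|\xi_j\wedge\xi_l|$. If this area is positive, the boundary of $Z(\xi)$ consists of two translates of each segment. Hence, for $K=-K$,
\begin{equation}\label{eq:mink}
|K|\sum_{j<l}|\xi_j\wedge\xi_l|\le\Big(\sum_j\max_K\xi_j\Big)^2 .
\end{equation}

\subsection{Definitions of area}
By \eqref{eq:jac}, every Jacobian satisfies
\begin{equation}\label{eq:minmax}
\min_{S^1}s^2\le\J(s)\le\max_{S^1}s^2 .
\end{equation}
It is also continuous with respect to uniform convergence on $S^1$. Indeed, seminorms close to a norm $s$ lie between $(1-\varepsilon)s$ and $(1+\varepsilon)s$. Seminorms close to a degenerate one are at most $|(\varepsilon x,Cy)|$ in suitable orthonormal coordinates $x,y$, so their Jacobian is at most $C\varepsilon$.

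For a linear map $M\colon\R^2\to\R^N$ let $F(M)$ be the Jacobian of the seminorm $v\mapsto\|Mv\|$. Then $F$ is continuous and $0\le F(M)\le\|M\|^2$.

\begin{lem}\label{lem:Q}
Let $\J$ be a quasi-convex Jacobian or the Jacobian of the Hausdorff area. Then for every ball $B\subset\R^2$, every linear $L\colon\R^2\to\R^N$ and every $\varphi\in W^{1,2}_0(B,\R^N)$,
\begin{equation}\label{eq:Q}
|B|\,F(L)\le\int_BF(L+d\varphi).
\end{equation}
\end{lem}

\begin{proof}
By scaling and density we may take $B=D$ and $\varphi$ smooth with compact support. If $\J$ is quasi-convex, compare the immersion $z\mapsto(Lz+\varphi(z),\varepsilon z)\in\R^{N+2}$ with the linear map $z\mapsto(Lz,\varepsilon z)$ and let $\varepsilon\to0$.

Now consider the Hausdorff area. We may assume that $L$ is injective, since otherwise $F(L)=0$. Then $K=\{v:\|Lv\|\le1\}$ is a symmetric polygon. For each pair of opposite sides choose one index $j$ such that these sides lie in the lines $L_j=\pm1$. Let $a_j$ be the total area of the two triangles which they span with the origin, and set $a_j=0$ for all indices not chosen. Then $\sum_ja_j=|K|$. The two sides have length $a_j|L_j|$, so $K=Z(a_1L_1,\dots,a_NL_N)$. Therefore the function
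$$P(M)=\frac{\pi}{|K|^2}\sum_{j<l}a_ja_l\,|M_j\wedge M_l|$$
satisfies $P(L)=\pi/|K|=F(L)$. Moreover $P(M)\le F(M)$ for all $M$. For injective $M$ this is \eqref{eq:mink} for the body $\{v:\|Mv\|\le1\}$ and the forms $a_jM_j$, and for other $M$ both sides vanish. By Stokes' theorem, $(L_j+d\varphi_j)\wedge(L_l+d\varphi_l)$ has mean value $L_j\wedge L_l$ on $D$. Hence
$$\int_DF(L+d\varphi)\ge\int_DP(L+d\varphi)\ge|D|\,P(L)=|D|\,F(L).\qedhere$$
\end{proof}

From now on $\J$ is as in Lemma~\ref{lem:Q}.

\section{Sobolev maps in distance coordinates}\label{sec:sobolev}

Let $X$ be complete and separable, and fix a dense sequence $(x_j)$ in $X$. The \emph{coordinates} of a map $u\colon D\to X$ are the functions $u_j=d(x_j,u(\cdot))$. They satisfy
\begin{equation}\label{eq:dist}
d(u(z),u(z'))=\sup_j|u_j(z)-u_j(z')| .
\end{equation}
A map $u$ lies in $W^{1,2}(D,X)$ if and only if all $u_j$ lie in $W^{1,2}(D)$ and
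$$g=\sup_j|du_j|\in L^2(D).$$
For the `if' part, note that $u$ is measurable because the balls about the $x_j$ generate the Borel sets. Moreover, each $d(x,u(\cdot))$ is a uniform limit of coordinates, so its gradient is bounded by $g$.

For $u\in W^{1,2}(D,X)$ and almost every $z$ we define seminorms
$$s_z(v)=\sup_j|(du_j)_z(v)|,\qquad s^N_z(v)=\max_{j\le N}|(du_j)_z(v)| .$$
Then $\max_{S^1}s_z=g(z)$, and $s^N_z\nearrow s_z$ uniformly on $S^1$ by Dini's theorem.

\begin{prop}\label{prop:md}
At almost every $z_0\in D$ the derivative $\apmd u_{z_0}$ exists and equals $s_{z_0}$.
\end{prop}

\begin{proof}
The map $z\mapsto s_z$ is integrable with values in the separable Banach space $C(S^1)$. Almost every $z_0$ is a Lebesgue point of this map and of all $du_j$, and is such that \eqref{eq:segment} holds for all $u_j$ and almost all $z$. Fix such a point and $N\ge1$, and put
$$\omega(z)=\max_{S^1}|s_z-s_{z_0}|+\max_{j\le N}|(du_j)_z-(du_j)_{z_0}|,\qquad e(z)=\int_0^1\omega(z_0+t(z-z_0))\,dt .$$
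By \eqref{eq:segment} and \eqref{eq:dist}, for almost every $z$,
$$s^N_{z_0}(z-z_0)-|z-z_0|\,e(z)\le d(u(z),u(z_0))\le s_{z_0}(z-z_0)+|z-z_0|\,e(z).$$
The mean of $e$ over $B(z_0,r)$ is the average, over $t\in(0,1)$, of the means of $\omega$ over $B(z_0,tr)$. So it tends to $0$ with $r$. As $N$ is arbitrary and $s^N_{z_0}\to s_{z_0}$ uniformly on $S^1$, the mean of
$$\frac{|d(u(z),u(z_0))-s_{z_0}(z-z_0)|}{|z-z_0|}$$
over $B(z_0,r)$ tends to $0$ as well. Chebyshev's inequality completes the proof.
\end{proof}

In particular, $E(u)=\int_Dg^2$ and $\Area(u)=\int_D\J(s_z)\,dz\le E(u)$.

For almost every $\zeta\in S^1$, formula \eqref{eq:dist} shows that $t\mapsto u(t\zeta)$ has an absolutely continuous representative on $(\frac12,1)$ with speed at most $g(t\zeta)$. Its limit at $t=1$ is, by definition, the trace $\tr u(\zeta)$. Thus, for a map $c\colon S^1\to X$,
\begin{equation}\label{eq:trace}
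\tr u=c\ \text{ a.e.}\quad\Longleftrightarrow\quad\tr u_j=d(x_j,c(\cdot))\ \text{ a.e.\ for all } j .
\end{equation}

Let $\psi$ be a biLipschitz homeomorphism of $D$, extended to $\overline D$. The coordinates of $u\circ\psi$ are $u_j\circ\psi$. Hence $u\circ\psi$ is a Sobolev map with trace $\tr u\circ\psi$ and derivative $s_{\psi(z)}\circ d\psi_z$. Precomposition with $\psi$ therefore preserves $\Lambda(\Gamma,X)$ and the area. If $\psi$ is conformal or anti-conformal, it preserves the energy too.

\section{Weak lower semi-continuity of area and energy}\label{sec:lsc}

\begin{prop}\label{prop:lsc}
If $f^k\to f$ weakly in $W^{1,2}(D,\R^N)$, then
$$\int_DF(df)\le\liminf_{k\to\infty}\int_DF(df^k).$$
\end{prop}

\begin{proof}
Pass to a subsequence along which the lower limit is a limit and the measures $F(df^k)\,dz$ and $\|df^k\|^2dz$ converge weakly to finite measures $\alpha$ and $\beta$ on $\overline D$. At almost every $z_0\in D$ these have finite densities $\alpha'(z_0)$ and $\beta'(z_0)$ with respect to Lebesgue measure, and \eqref{eq:L2diff} holds for the components of $f$. Fix such a point and put $L=df_{z_0}$ and $A(z)=f(z_0)+L(z-z_0)$.

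Let $0<\delta<1$. For small $r$ let $B=B(z_0,r)$ and $R=\overline B\setminus B(z_0,(1-\delta)r)$. Choose a $(\delta r)^{-1}$-Lipschitz function $\eta\colon\overline B\to[0,1]$ which is $0$ on $\partial B$ and $1$ on $B\setminus R$, and put $\varphi=\eta\,(f^k-A)$. Then
$$L+d\varphi=(1-\eta)L+\eta\,df^k+(f^k-A)\otimes d\eta,$$
which equals $df^k$ on $B\setminus R$. So \eqref{eq:Q} gives
$$|B|\,F(L)\le\int_BF(df^k)+3\int_R\Big(\|L\|^2+\|df^k\|^2+\frac{\|f^k-A\|^2}{\delta^2r^2}\Big).$$
The sets $\overline B$ and $R$ are compact, and $f^k\to f$ in $L^2$. Letting $k\to\infty$ we get
$$|B|\,F(L)\le\alpha(\overline B)+3\|L\|^2|R|+3\beta(R)+\frac{3}{\delta^2r^2}\int_B\|f-A\|^2 .$$
Divide by $|B|$ and let $r\to0$. The last term disappears by \eqref{eq:L2diff}, leaving
$$F(L)\le\alpha'(z_0)+3\big(1-(1-\delta)^2\big)\big(\|L\|^2+\beta'(z_0)\big).$$
Letting $\delta\to0$ shows that $F(df)\le\alpha'$ almost everywhere. Hence $\int_DF(df)\le\alpha(\overline D)=\lim_k\int_DF(df^k)$.
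\end{proof}

\begin{cor}\label{cor:lsc}
Let $X$ be complete and separable, and let $u^k\in W^{1,2}(D,X)$ have bounded energy. Let $u\colon D\to X$ be a map such that $u^k_j\to u_j$ weakly in $W^{1,2}(D)$ for every $j$. Then $u\in W^{1,2}(D,X)$ and
$$E(u)\le\liminf_{k\to\infty}E(u^k),\qquad\Area(u)\le\liminf_{k\to\infty}\Area(u^k).$$
\end{cor}

\begin{proof}
Fix $N$ and put $f^k=(u^k_1,\dots,u^k_N)$ and $f=(u_1,\dots,u_N)$. The functional $\int_D\|df\|^2$ is convex and continuous, hence weakly lower semi-continuous. Therefore
$$\int_D\max_{j\le N}|du_j|^2\le\liminf_k\int_D\|df^k\|^2\le\liminf_kE(u^k).$$
By Proposition~\ref{prop:lsc} and the monotonicity of $\J$,
$$\int_D\J(s^N_z)\,dz\le\liminf_k\int_DF(df^k)\le\liminf_k\Area(u^k).$$
Now let $N\to\infty$ and use monotone convergence.
\end{proof}

\section{Quasi-conformality of energy minimizers}\label{sec:qc}

\begin{lem}\label{lem:deform}
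Let $z_0\in D$ and $a\in\C$ with $|a|<1$, and put $T(\zeta)=\zeta+a\bar\zeta$. For all small $r>0$ there is a biLipschitz homeomorphism $\psi$ of $D$ which is holomorphic outside $\overline{B}(z_0,r)$ and satisfies $d\psi=T+O(r^2)$ uniformly on $B(z_0,r)$.
\end{lem}

\begin{proof}
Let $r<1-|z_0|$ and define, for $z\in\overline D$,
$$w(z)=\begin{cases}a\,\overline{(z-z_0)}&\text{if }|z-z_0|\le r,\\ ar^2/(z-z_0)&\text{if }|z-z_0|\ge r,\end{cases}\qquad q(z)=\frac{\bar ar^2z^2}{1-\bar z_0z},\qquad\psi=\frac{z+w}{1+q}.$$
The two formulas for $w$ agree on $\partial B(z_0,r)$, and both have derivative of norm at most $|a|$. So $w$ is $|a|$-Lipschitz. The function $q$ is holomorphic, and $q$ and $q'$ are $O(r^2)$ on $\overline D$. Thus, for small $r$, the map $\psi$ is well defined and holomorphic outside $\overline B(z_0,r)$, and
$$\psi-(z+w)=-(z+w)\,\frac{q}{1+q}$$
has Lipschitz constant $O(r^2)$. This gives the estimate for $d\psi$. It also shows that $\psi-\mathrm{id}$ has Lipschitz constant less than $1$ for small $r$. Hence $\psi$ is a biLipschitz embedding of $\overline D$, and $\psi(D)$ is open.

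For $|z|=1$ we have $q(z)=z\,\overline{w(z)}$, so
$$1+q(z)=z\,\overline{(z+w(z))}\qquad\text{and}\qquad|\psi(z)|=1 .$$
Thus $\psi$ maps $S^1$ injectively into itself, and hence onto itself. It follows that $\psi(D)$ is a bounded domain which misses $S^1$ and has its boundary in $S^1$. So $\psi(D)=D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qc}]
Since $u$ is essentially separably valued, we may assume that $X$ is separable and use the notation of Section~\ref{sec:sobolev}. Fix $v\in S^1$ and a Lebesgue point $z_0$ of the functions $g^2$ and $z\mapsto s_z(v)^2$. For $0<t<1$ apply Lemma~\ref{lem:deform} with $a=-tv^2$, and write $B=B(z_0,r)$. Then $Tv=(1-t)v$ and $T(iv)=(1+t)iv$. With $\kappa=\frac{1+t}{1-t}$, every linear form $\xi$ satisfies
\begin{equation}\label{eq:form}
|\xi\circ T^{-1}|^2\det T=\kappa\,\xi(v)^2+\kappa^{-1}\xi(iv)^2=\kappa^{-1}|\xi|^2+(\kappa-\kappa^{-1})\,\xi(v)^2 .
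\end{equation}
By the hypothesis and a change of variables,
$$\int_Dg^2\le E(u\circ\psi^{-1})=\int_D\sup_j\big|du_j\circ(d\psi)^{-1}\big|^2\,|\det d\psi| .$$
Outside $\overline B$ the two integrands agree, because $\psi$ is conformal there. On $B$, replacing $d\psi$ by $T$ changes the last integrand by a factor $1+O(r^2)$. So \eqref{eq:form} yields
$$\int_Bg^2\le\big(1+O(r^2)\big)\int_B\Big(\kappa^{-1}g(z)^2+(\kappa-\kappa^{-1})\,s_z(v)^2\Big)\,dz .$$
Divide by $|B|$, let $r\to0$ and rearrange to get
$$g(z_0)^2\le(\kappa+1)\,s_{z_0}(v)^2 .$$
Letting $t\to0$ gives $g(z_0)\le\sqrt2\,s_{z_0}(v)$. For almost every $z_0$ this holds for all $v$ in a countable dense subset of $S^1$, hence for all $v\in S^1$. As $g(z_0)=\max_{S^1}s_{z_0}$, the theorem follows.
\end{proof}

\section{Existence of area minimizers}\label{sec:existence}

Let $X$ be proper, hence complete and separable. Let $\Gamma\subset X$ be a Jordan curve and write $\Lambda=\Lambda(\Gamma,X)$.

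\begin{prop}\label{prop:compact}
For every sequence $(u^k)$ in $\Lambda$ of bounded energy there is $u\in\Lambda$ with
$$E(u)\le\limsup_{k\to\infty}E(u^k),\qquad\Area(u)\le\limsup_{k\to\infty}\Area(u^k).$$
\end{prop}

\begin{proof}
Fix a homeomorphism $\gamma\colon S^1\to\Gamma$. The weakly monotone parametrizations of $\Gamma$ are exactly the maps $e^{it}\mapsto\gamma(e^{\pm i\theta(t)})$ with $\theta\colon\R\to\R$ continuous, non-decreasing and such that $\theta(t+2\pi)=\theta(t)+2\pi$. Precompose each $u^k$ with a conformal or anti-conformal automorphism of $D$ so that
$$\tr u^k(e^{it})=\gamma(e^{i\theta_k(t)}),\qquad\theta_k(t)=t\ \text{ for } t\in\tfrac{2\pi}3\Z .$$
This changes neither energy nor area.

For each $j$ the coordinates $u^k_j$ have bounded traces, and their gradients are bounded in $L^2$. So they are bounded in $W^{1,2}(D)$. By the theorems of Rellich and Helly and a diagonal argument, we may assume that for each $j$ they converge to some $f_j$, weakly in $W^{1,2}(D)$ and almost everywhere, and that $\theta_k$ converges pointwise to a non-decreasing function $\theta$.

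For almost every $z$ the sequence $(u^k(z))$ is bounded, because $u^k_1(z)$ converges. Since $X$ is proper, it has an accumulation point $u(z)$, and $d(x_j,u(z))=f_j(z)$ for all $j$. By Corollary~\ref{cor:lsc}, the map $u$ lies in $W^{1,2}(D,X)$ and satisfies the two inequalities.

Put $c(e^{it})=\gamma(e^{i\theta(t)})$. The traces of the $u^k_j$ converge weakly in $L^2(S^1)$ to $\tr u_j$, and pointwise and boundedly to $d(x_j,c(\cdot))$. So $\tr u=c$ almost everywhere, by \eqref{eq:trace}. It remains to show that $\theta$ is continuous. Suppose that $\theta$ jumps at $t$. Since $\theta$ fixes $\frac{2\pi}3\Z$, the jump is at most $\frac{4\pi}{3}$. Therefore the two one-sided limits of $c$ at $p=e^{it}$ are distinct, and some $x_j$ has different distances to them. For $f=u_j$ the left side of \eqref{eq:CL} is then infinite, a contradiction. Hence $u\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
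Let $m<\infty$ be the infimum of the area on $\Lambda$, and for $b\ge m$ put $\Lambda_b=\{u\in\Lambda:\Area(u)\le b\}$. If $\Lambda_b$ is not empty, then by Proposition~\ref{prop:compact} it contains a map $u^b$ of least energy. The set $\Lambda_b$ is invariant under biLipschitz homeomorphisms of $D$. So $u^b$ is $\sqrt2$-quasi-conformal by Theorem~\ref{thm:qc}, and \eqref{eq:minmax} gives
$$E(u^b)\le2\Area(u^b)\le2b .$$
Proposition~\ref{prop:compact} therefore applies to the maps $u^{m+1/k}$ and shows that $\Lambda_m$ is not empty. The map $u^m$ has least area in $\Lambda$ and is $\sqrt2$-quasi-conformal.
\end{proof}

\end{document}
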